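\documentclass[11pt]{amsart}

\usepackage{a4wide,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IL}{\mathbb L}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\defeq}{\overset{\mbox{\tiny\sf def}}=}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Non-measurable unions and the Pettis theorem]{Non-measurable unions of translates and the Pettis theorem for arbitrary Baire groups}
\author{Claude}
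\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a game-theoretic argument we prove in ZFC that every homomorphism with the Baire property from a Baire topological group to an arbitrary topological group is continuous. This removes the countability assumption from the classical theorem of Banach and Pettis and solves a problem that Banakh posed for \v Cech-complete groups. The proof rests on a theorem on non-measurable unions for group actions, which also applies to invariant measures. In the opposite direction, we show that consistently all unions of translates of the set of Liouville numbers are Lebesgue measurable.
\end{abstract}
\maketitle

\section{Introduction and selected results}

Our subject is the following theorem, which goes back to Banach \cite{Banach} and Pettis \cite{Pettis}; see also \cite[9.10]{Ke} and \cite[Theorem 2.2]{Ros}.

\begin{theorem}\label{t:Pettis}
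Every BP-measurable homomorphism $h:X\to Y$ from a Baire topological group $X$ to an $\w$-narrow topological group $Y$ is continuous.
\end{theorem}

A map is {\em BP-measurable} if the preimages of open sets have the Baire property. A topological group is {\em $\w$-narrow} if it is covered by countably many translates of any neighborhood of the identity.

The assumption on $Y$ serves to make the preimages of neighborhoods of the identity non-meager. If one of these preimages is meager, then $X$ carries a disjoint family of meager sets whose union is non-meager and all of whose subunions have the Baire property. Removing the assumption is therefore a problem on non-measurable unions.

In Polish spaces such families are ruled out by the theorem of Brzuchowski, Cicho\'n, Grzegorek and Ryll-Nardzewski \cite{BCGRN}. Banakh, Ra\l owski and \.Zeberski \cite{BRZ} strengthened that theorem with the help of their Set-Cover game. From their result Banakh \cite{Ban} deduced that $Y$ can be arbitrary in two cases: when $X$ is \v Cech-complete and $\w$-narrow, and when $X$ is \v Cech-complete and $h$ is Borel-measurable. Earlier results of the second kind can be found in \cite{Chr} and \cite{Noll}. The following question is left open in \cite[Section 1]{Ban}.

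\begin{problem}[Banakh]\label{prob:Banakh}
Is every BP-measurable homomorphism from a \v Cech-complete topological group to a topological group continuous?
\end{problem}

Large cardinals stand in the way of the method just described. Frankiewicz and Kunen \cite{FK} proved that the existence of a family as above in a Baire space is equiconsistent with a measurable cardinal. In fact a measurable cardinal yields such a family in a completely metrizable group, see Example~\ref{ex:measurable}. Nevertheless, the answer to Problem~\ref{prob:Banakh} is affirmative in ZFC, and completeness plays no role in it.

\begin{theorem}\label{t:main-BP}
Every BP-measurable homomorphism from a Baire topological group to an arbitrary topological group is continuous.
\end{theorem}

The class of domains in this theorem cannot be enlarged.

\begin{corollary}\label{c:char}
A topological group $X$ is Baire if and only if every BP-measurable homomorphism from $X$ to a topological group is continuous.
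\end{corollary}

Two standard consequences of Theorem~\ref{t:Pettis} now hold without any countability assumption.

\begin{corollary}\label{c:Borel}
Two Baire group topologies on a group coincide if they have the same Borel sets.
\end{corollary}

\begin{corollary}\label{c:open}
A homomorphism from a topological group onto a Baire topological group is open if it maps open sets to sets with the Baire property.
\end{corollary}

Theorem~\ref{t:main-BP} is an instance of a result on general $\sigma$-ideals, which we state in terms of a Banach--Mazur game.

Let $\I$ be a $\sigma$-ideal on a set $X$. Let $\A$ be a family of subsets of $X$ that contains $X$ and is {\em multiplicative}, that is, closed under finite intersections. In the game $\BM_{\A\setminus\I}$ two players $\mathsf E$ and $\mathsf N$ (for {\sf Empty} and {\sf Nonempty}) take turns choosing sets
$$E_0\supseteq N_0\supseteq E_1\supseteq N_1\supseteq\cdots$$
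from $\A\setminus\I$. Player $\mathsf E$ moves first, and wins if $\bigcap_{n\in\w}E_n=\emptyset$. We call the family $\A$ {\em $\I$-Baire} if Player $\mathsf E$ has no winning strategy.

Adapting a term of \cite{Ban}, we call a set $M\subseteq X$ {\em $(\A,\I)$-semimeasurable} if for every $A\in\A$ with $A\cap M\notin\I$ the set $A\cap M$ contains a member of $\A\setminus\I$.

\begin{theorem}\label{t:main-I}
Let $\I$ be a right-invariant $\sigma$-ideal on a group $X$ and $\A$ be a right-invariant $\I$-Baire family on $X$. Let $h:X\to Y$ be a homomorphism to a topological group such that the preimages of open sets are $(\A,\I)$-semimeasurable. Then for every neighborhood $U$ of the identity of $Y$ there is a set $P\in\A\setminus\I$ such that $h(g)\in U$ for every $g\in X$ with $P\cap Pg\notin\I$.
\end{theorem}

In Section~\ref{s:Baire} we check that $\I$-Baire families include the sets with the Baire property in a Baire space, all $\I$-ccc $\sigma$-algebras, and the $\I$-winning families of \cite{BRZ}. For measures we obtain the following theorem, in which the group $X$ carries no topology.

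\begin{theorem}\label{t:measure}
Let $\mu$ be a nonzero $\sigma$-finite measure on a right-invariant $\sigma$-algebra $\A$ of subsets of a group $X$, such that right translates of null sets are null. For every $\A$-measurable homomorphism $h:X\to Y$ to a topological group, the group $h[X]$ is $\w$-narrow. If $\mu$ is finite and right-invariant, then $h[X]$ is totally bounded.
\end{theorem}

Applied to the identity map onto a discrete group, this is the theorem of Kharazishvili \cite{Kh} and of Erd\H os and Mauldin \cite{EM} that no nonzero $\sigma$-finite invariant measure is defined on all subsets of an uncountable group.

Theorem~\ref{t:main-I} also gives a short proof of the continuity of Haar-measurable homomorphisms (Corollary~\ref{c:Haar}). This was established by Kleppner \cite{Kl} for locally compact targets, by Kuznetsova \cite{Kuz} for all targets under Martin's Axiom, and by Banakh \cite{Ban} in ZFC. Kuznetsova's proof goes through a statement on translates of a single set. For the real line it says that, under Martin's Axiom, for every nonempty null set $A$ there is a set $T$ such that $T+A$ is non-measurable. In Section~\ref{s:Liouville} we show that this statement is not provable in ZFC.

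\begin{theorem}\label{t:Liouville}
It is consistent with ZFC that for the null set $\IL$ of Liouville numbers and every $T\subseteq\IR$, the set $T+\IL$ is either null or conull.
\end{theorem}

Theorems~\ref{t:main-BP}, \ref{t:main-I} and \ref{t:measure} will be derived in Section~\ref{s:=>} from Theorem~\ref{t:main} on non-measurable unions for group actions. The idea is to well-order a disjoint family and to compare the member containing $x$ with the member containing $xg$. The set of points where the index drops is a union of intersections of members of the family with translates of members. For a family coming from a homomorphism, this set is again the preimage of an open set. If the homomorphism is discontinuous, the index can be lowered infinitely many times, which is absurd. The use of a descending sequence of ordinals to win a Banach--Mazur game is borrowed from the theory of precipitous ideals \cite{GJM}.

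\section{Preliminaries}

An {\em ideal} on a set $X$ is always assumed not to contain $X$. Sets outside an ideal $\I$ are called {\em $\I$-positive}. As in \cite{BRZ}, a family $\A$ is {\em $\I$-ccc} if every disjoint subfamily of $\A\setminus\I$ is countable.

Let $\A$ be multiplicative. Then every member of $\A$ is $(\A,\I)$-semimeasurable, and so is the intersection of a member of $\A$ with an $(\A,\I)$-semimeasurable set.

Group actions are written on the right. A family $\A$ of subsets of a $G$-set is {\em invariant} if $Ag\in\A$ for all $A\in\A$ and $g\in G$. For the action of a group on itself by right translations we say {\em right-invariant}. For an ideal $\I$ on a group $X$ and a set $P\subseteq X$ let
$$\Delta_\I(P)\defeq\{g\in X:P\cap Pg\notin\I\}.$$
If $\I$ is right-invariant, then this set is symmetric, because $P\cap Pg^{-1}=(P\cap Pg)g^{-1}$.

A {\em semitopological group} is a group with a topology in which all left and right translations are continuous. No separation axioms are assumed, except that locally compact groups are Hausdorff.

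A set in a topological space is {\em functionally open} if it is the preimage of an open subset of $\IR$ under a continuous function. Every set that is open with respect to a continuous pseudometric is functionally open.

\begin{lemma}\label{l:cover}
For every neighborhood $U$ of the identity in a topological group $Y$ there are a continuous pseudometric $\rho$ on $Y$ and disjoint families $\V_n$, $n\in\w$, of $\rho$-open sets such that $\bigcup_{n\in\w}\V_n$ covers $Y$ and $V^{-1}V\subseteq U$ for every $V\in\bigcup_{n\in\w}\V_n$.
\end{lemma}

\begin{proof}
By Markov's theorem \cite[3.3.9]{AT}, there is a continuous left-invariant pseudometric $\rho$ on $Y$ whose open unit ball around the identity $e$ is contained in $U$. Apply Stone's theorem \cite[4.4.1]{Eng} to the metric quotient of $(Y,\rho)$. It shows that the cover of $Y$ by open $\rho$-balls of radius $\frac12$ has a $\sigma$-disjoint refinement consisting of $\rho$-open sets. If $y,z$ lie in one member of this refinement, then $\rho(e,y^{-1}z)=\rho(y,z)<1$ and so $y^{-1}z\in U$.
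\end{proof}

In the {\em Choquet game} on a nonempty topological space, two players alternately choose nonempty open sets $U_0\supseteq V_0\supseteq U_1\supseteq\cdots$, and the first player wins if $\bigcap_{n\in\w}U_n=\emptyset$. By Oxtoby's theorem \cite[8.11]{Ke}, the space is Baire if and only if the first player has no winning strategy.

\section{$\I$-Baire families}\label{s:Baire}

The three propositions of this section are variants of standard facts. We include the proofs for completeness.

\begin{proposition}\label{p:BP}
Let $X$ be a nonempty Baire space and $\I$ be the $\sigma$-ideal of its meager subsets. The family $\A$ of sets with the Baire property in $X$ is $\I$-Baire.
\end{proposition}

\begin{proof}
Assume that Player $\mathsf E$ has a winning strategy in $\BM_{\A\setminus\I}$. We describe a strategy for the first player in the Choquet game. It runs an auxiliary play $E_0\supseteq N_0\supseteq\cdots$ in which $\mathsf E$ follows the winning strategy.

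Put $V_{-1}\defeq X$. At the $n$th inning we are given a non-meager set $E_n\subseteq V_{n-1}$ with the Baire property. Choose a nonempty open set $W_n\subseteq V_{n-1}$ and closed nowhere dense sets $F_{n,k}$, $k\in\w$, such that $W_n\setminus E_n\subseteq\bigcup_{k\in\w}F_{n,k}$. The first player plays the nonempty open set
$$U_n\defeq W_n\setminus\bigcup_{m,k\le n}F_{m,k}.$$
Let $V_n\subseteq U_n$ be the reply. Since $X$ is Baire and $V_n\setminus E_n$ is meager, the set $N_n\defeq V_n\cap E_n$ is a legal move of $\mathsf N$. The strategy of $\mathsf E$ answers it with a set $E_{n+1}\subseteq N_n\subseteq V_n$.

A point of $\bigcap_{n\in\w}U_n$ would belong to all the sets $W_n$ and to none of the sets $F_{m,k}$. It would thus lie in the empty set $\bigcap_{n\in\w}E_n$. So the first player wins the Choquet game, contrary to Oxtoby's theorem.
\end{proof}

\begin{proposition}\label{p:ccc}
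Let $\I$ be a $\sigma$-ideal on a set $X$. Every $\I$-ccc $\sigma$-algebra $\A$ on $X$ is $\I$-Baire.
\end{proposition}

\begin{proof}
Fix a strategy of Player $\mathsf E$. By a {\em position} we mean a finite play $p=(E_0,N_0,\dots,E_n)$ that follows this strategy, and we write $E_p\defeq E_n$. For every position $p$ choose a maximal family $\T_p$ of positions that extend $p$ by one inning and have pairwise disjoint last sets. This family is countable, so
$$R_p\defeq E_p\setminus\bigcup_{q\in\T_p}E_q\in\A.$$
Moreover $R_p\in\I$. Otherwise $\mathsf N$ could play $R_p$, and the resulting position could be added to $\T_p$.

Let $\T$ be the smallest set of positions that contains $(E_0)$ and includes $\T_p$ for every $p\in\T$. It is countable, so there is a point $x\in E_0\setminus\bigcup_{p\in\T}R_p$. For every $p\in\T$ with $x\in E_p$ there is $q\in\T_p$ with $x\in E_q$. This produces a play that follows the strategy and has $x$ in its intersection.
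\end{proof}

In the Set-Cover game of \cite{BRZ}, Player $\mathsf S$ picks sets $S_n\in\A\setminus\I$ and Player $\mathsf C$ covers each $S_n$ by countably many members of $\A$. The set $S_{n+1}$ has to lie inside one of them. The family $\A$ is {\em $\I$-winning} if $\mathsf C$ has a strategy ensuring that $\bigcap_{n}S_n\neq\emptyset$.

\begin{proposition}\label{p:winning}
For a $\sigma$-ideal $\I$, every $\I$-winning multiplicative family $\A$ is $\I$-Baire.
\end{proposition}

\begin{proof}
Player $\mathsf N$ treats the sets $E_0,\dots,E_n$ as moves of $\mathsf S$. The winning strategy of $\mathsf C$ gives a countable cover of $E_n$, and some member $C_n$ of this cover satisfies $C_n\cap E_n\notin\I$. Player $\mathsf N$ plays $N_n\defeq C_n\cap E_n$. Then $E_{n+1}\subseteq C_n$ is a legal move of $\mathsf S$, and so $\bigcap_{n\in\w}E_n\ne\emptyset$.
\end{proof}

\section{Main Technical Result}

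Let a group $G$ act on a set $X$. For a family $\J$ of subsets of $X$ and an element $g\in G$ put
$$\J_g\defeq\{J\cap J'g^{-1}:J,J'\in\J\}.$$
Here $J\cap J'g^{-1}$ is the set of points of $J$ that $g$ moves into $J'$. The following theorem places no restriction on the cardinalities of $X$, $G$ or $\J$.

\begin{theorem}\label{t:main}
Let a group $G$ act on a set $X$, let $\I$ be an invariant $\sigma$-ideal on $X$, and let $\A$ be an invariant $\I$-Baire family on $X$. For every disjoint family $\J$ of subsets of $X$ with $\bigcup\J\notin\I$, at least one of the following statements holds.
\begin{enumerate}
\item For some $g\in G$ the family $\J_g$ has a subfamily whose union is not $(\A,\I)$-semimeasurable.
\item There is a set $P\in\A\setminus\I$ with $P\subseteq\bigcup\J$ such that for every $g\in G$
$$\{x\in P\cap Pg^{-1}:\text{$x$ and $xg$ lie in different members of $\J$}\}\in\I.$$
\end{enumerate}
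\end{theorem}

\begin{proof}
Assume that both statements fail. We shall construct a winning strategy for Player $\mathsf E$ in the game $\BM_{\A\setminus\I}$.

Fix an injective enumeration $\J=\{J_\alpha:\alpha<\kappa\}$ and put $D\defeq\bigcup\J$. For $x\in D$ let $r(x)$ be the unique ordinal $\alpha$ with $x\in J_\alpha$. For $g\in G$ consider the set
$$D_g\defeq\{x\in D:xg\in D\text{ and }r(xg)<r(x)\}=\bigcup_{\beta<\alpha<\kappa}(J_\alpha\cap J_\beta g^{-1}).$$
It is the union of a subfamily of $\J_g$, and $D$ is the union of $\J_e$, where $e$ is the identity of $G$. Since (1) fails, the set $D$ and all the sets $D_g$ are $(\A,\I)$-semimeasurable.

\begin{claim}\label{cl:drop}
For every $P\in\A\setminus\I$ with $P\subseteq D$ there are $g\in G$ and $P'\in\A\setminus\I$ such that $P'\subseteq P\cap D_g$.
\end{claim}

\begin{proof}
Since (2) fails, for some $f\in G$ the set
$$Q\defeq\{x\in P\cap Pf^{-1}:r(x)\ne r(xf)\}$$
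is $\I$-positive. Take any $x\in Q$. If $r(xf)<r(x)$, then $x\in P\cap D_f$. If $r(x)<r(xf)$, then the point $xf$ belongs to $P\cap D_{f^{-1}}$. Hence
$$Q\subseteq(P\cap D_f)\cup(P\cap D_{f^{-1}})f^{-1}.$$
As the ideal $\I$ is invariant, $P\cap D_g\notin\I$ for some $g\in\{f,f^{-1}\}$. The semimeasurability of $D_g$ yields the set $P'$.
\end{proof}

Along with the moves $E_n$, Player $\mathsf E$ chooses elements $k_n\in G$ such that for every $n\in\w$:
\begin{enumerate}
\item[(i)] $E_nk_n\subseteq D$;
\item[(ii)] $r(xk_{n+1})<r(xk_n)$ for every $x\in E_{n+1}$.
\end{enumerate}
Since $X\in\A$ and the $\I$-positive set $D$ is semimeasurable, there is $E_0\in\A\setminus\I$ with $E_0\subseteq D$. This is the first move, and $k_0\defeq e$.

Suppose that $E_n$ and $k_n$ have been chosen and that Player $\mathsf N$ has answered with $N_n\subseteq E_n$. By invariance and (i), the set $N_nk_n$ belongs to $\A\setminus\I$ and is contained in $D$. Claim~\ref{cl:drop} provides $g_n\in G$ and $P_n\in\A\setminus\I$ with $P_n\subseteq N_nk_n\cap D_{g_n}$. Put
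$$E_{n+1}\defeq P_nk_n^{-1}\quad\text{and}\quad k_{n+1}\defeq k_ng_n.$$
Then $E_{n+1}\in\A\setminus\I$ and $E_{n+1}\subseteq N_n$, so this move is legal. For every $x\in E_{n+1}$ we have $xk_n\in D_{g_n}$, which means that $xk_{n+1}\in D$ and $r(xk_{n+1})<r(xk_n)$. Thus (i) and (ii) are preserved.

For a point $x\in\bigcap_{n\in\w}E_n$, the ordinals $r(xk_n)$, $n\in\w$, would form a strictly decreasing sequence. So the intersection is empty and the strategy is winning. This is impossible because $\A$ is $\I$-Baire.
\end{proof}

The next example, of the kind studied in \cite{FK}, explains why we pass from $\J$ to the families $\J_g$. The subunions of $\J$ itself may all be measurable, even when $\J$ is a partition of a completely metrizable group into meager sets.

\begin{example}\label{ex:measurable}
Let $\U$ be a non-principal $\sigma$-complete ultrafilter on a cardinal $\kappa$, and let $\Gamma$ be a discrete group admitting a surjection $u:\Gamma\to\U$. On the completely metrizable group $X=\Gamma^\w$ define
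$$r:X\to\kappa,\qquad r(x)\defeq\min\bigcap_{n\in\w}u(x_n).$$
For every $S\in\U$ the set $r^{-1}[S]$ contains the dense open set $\{x\in X:\exists n\;u(x_n)=S\}$. Therefore the fibers of $r$ are meager, and every union of fibers is meager or comeager.
\end{example}

\section{Some implications of the main Theorem~\ref{t:main}}\label{s:=>}

We begin with a local form of Theorem~\ref{t:main-I}. That theorem is the case $B=X$.

\begin{theorem}\label{t:hom}
Let $\I$ be a right-invariant $\sigma$-ideal on a group $X$, let $\A$ be a right-invariant $\I$-Baire family on $X$, and let $B\in\A\setminus\I$. Let $h:X\to Y$ be a homomorphism to a topological group such that $B\cap h^{-1}[O]$ is $(\A,\I)$-semimeasurable for every functionally open set $O\subseteq Y$. Then for every neighborhood $U$ of the identity of $Y$ there is $P\in\A\setminus\I$ with $\Delta_\I(P)\subseteq h^{-1}[U]$.
\end{theorem}

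\begin{proof}
Let $\rho$ and $(\V_n)_{n\in\w}$ be given by Lemma~\ref{l:cover}. Since $B\notin\I$, for some $n\in\w$ the disjoint family
$$\J\defeq\{B\cap h^{-1}[V]:V\in\V_n\}$$
has $\I$-positive union. We apply Theorem~\ref{t:main} to $\J$ and to the action of $X$ on itself by right translations.

Fix $g\in X$. The union of any subfamily of $\J_g$ has the form
$$Bg^{-1}\cap B\cap h^{-1}[O],$$
where $O$ is a union of sets $V\cap V'h(g)^{-1}$ with $V,V'\in\V_n$. The set $O$ is open with respect to the continuous pseudometric
$$(y,z)\mapsto\rho(y,z)+\rho\big(yh(g),zh(g)\big),$$
and hence is functionally open. So $B\cap h^{-1}[O]$ is semimeasurable, and so is its intersection with the set $Bg^{-1}\in\A$. This excludes alternative (1) of Theorem~\ref{t:main}.

Let $P$ be the set provided by alternative (2), and take any $g\in\Delta_\I(P)$. Since $P\cap Pg^{-1}\notin\I$, there is a point $x$ such that $x$ and $xg$ lie in the same member of $\J$. Then $h(x),h(xg)\in V$ for some $V\in\V_n$, and
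$$h(g)=h(x)^{-1}h(xg)\in V^{-1}V\subseteq U.\qedhere$$
\end{proof}

The following lemma is the classical observation of Pettis \cite{Pettis}.

\begin{lemma}\label{l:Pettis}
Let $\I$ be the $\sigma$-ideal of meager sets in a Baire semitopological group $X$. For every non-meager set $P\subseteq X$ with the Baire property, $\Delta_\I(P)$ is a neighborhood of the identity.
\end{lemma}

\begin{proof}
Choose a nonempty open set $W$ such that $W\setminus P$ is meager, and a point $w\in W$. For every $g$ in the neighborhood $w^{-1}W$ of the identity, the open set $W\cap Wg$ contains $wg$. Hence it is non-meager. The difference $(W\cap Wg)\setminus(P\cap Pg)$ is meager, so $P\cap Pg\notin\I$.
\end{proof}

Now we can prove Theorem~\ref{t:main-BP}, in a somewhat stronger form.

\begin{theorem}\label{t:semi}
Let $X$ be a Baire semitopological group and $B\subseteq X$ be a non-meager set with the Baire property. Let $h:X\to Y$ be a homomorphism to a topological group such that $B\cap h^{-1}[O]$ has the Baire property for every functionally open set $O\subseteq Y$. Then $h$ is continuous.
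\end{theorem}

\begin{proof}
Let $\I$ be the $\sigma$-ideal of meager sets and $\A$ be the $\sigma$-algebra of sets with the Baire property in $X$. Both are right-invariant, and $\A$ is $\I$-Baire by Proposition~\ref{p:BP}. Let $U$ be a neighborhood of the identity of $Y$. By Theorem~\ref{t:hom}, the set $h^{-1}[U]$ contains $\Delta_\I(P)$ for some $P\in\A\setminus\I$. By Lemma~\ref{l:Pettis}, it is a neighborhood of the identity of $X$. So $h$ is continuous at the identity, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}]
The ``only if'' part is Theorem~\ref{t:main-BP}. If $X$ is not Baire, then it is covered by the translates of a nonempty open meager set. By the Banach Category Theorem \cite[Chapter 16]{Ox}, the space $X$ is meager. So $X$ is not discrete and all its subsets have the Baire property. The identity map from $X$ to the same group with the discrete topology is then BP-measurable and discontinuous.
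\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Borel}]
Borel sets have the Baire property, so Theorem~\ref{t:main-BP} applies to the identity map in both directions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:open}]
Let $h:X\to Y$ be the given homomorphism, and let $q:X\to X/\ker h$ be the quotient homomorphism, which is continuous and open. There is a group isomorphism $\varphi:Y\to X/\ker h$ with $\varphi\circ h=q$. For every open set $O\subseteq X/\ker h$, the set $\varphi^{-1}[O]=h[q^{-1}[O]]$ has the Baire property. By Theorem~\ref{t:main-BP}, $\varphi$ is continuous. Therefore $h[W]=\varphi^{-1}[q[W]]$ is open for every open set $W\subseteq X$.
\end{proof}

Next we turn to ccc ideals and to measures.

\begin{corollary}\label{c:ccc}
Let $\I$ be a right-invariant $\sigma$-ideal on a group $X$ and $\A$ be a right-invariant $\I$-ccc $\sigma$-algebra on $X$. For every $\A$-measurable homomorphism $h:X\to Y$ to a topological group, the group $h[X]$ is $\w$-narrow.
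\end{corollary}

\begin{proof}
Fix a neighborhood $U$ of the identity of $Y$. By Proposition~\ref{p:ccc} and Theorem~\ref{t:hom}, there is $P\in\A\setminus\I$ with $\Delta_\I(P)\subseteq h^{-1}[U]$. Choose a maximal set $C\subseteq X$ such that $Pc\cap Pc'\in\I$ for all distinct $c,c'\in C$.

The set $C$ is countable. Indeed, distinct elements $c_\alpha\in C$, $\alpha<\w_1$, would give the uncountable disjoint family of sets $Pc_\alpha\setminus\bigcup_{\beta<\alpha}Pc_\beta$ in $\A\setminus\I$.

By maximality, for every $x\in X$ there is $c\in C$ with $Px\cap Pc\notin\I$. Then $xc^{-1}\in\Delta_\I(P)$. Consequently $h[X]=(U\cap h[X])\,h[C]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measure}]
Apply Corollary~\ref{c:ccc} to the $\sigma$-ideal of subsets of $\mu$-null sets. If $\mu$ is finite and right-invariant, then the set $C$ in the preceding proof has at most $\mu(X)/\mu(P)$ elements.
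\end{proof}

The following result is due to Banakh \cite{Ban}. Only its proof is new.

\begin{corollary}[Banakh]\label{c:Haar}
Every Haar-measurable homomorphism from a locally compact group $X$ to a topological group is continuous.
\end{corollary}

\begin{proof}
Let $\mu$ be a right Haar measure on $X$. Let $\I$ consist of the sets that meet every compact set in a null set, and let $\A$ consist of $X$ and its compact subsets. By inner regularity, Haar-measurable sets are $(\A,\I)$-semimeasurable. Player $\mathsf N$ wins $\BM_{\A\setminus\I}$ by playing compact sets, so $\A$ is $\I$-Baire.

By Theorem~\ref{t:hom}, it remains to check that $\Delta_\I(K)$ is a neighborhood of the identity for every compact set $K$ of positive measure. Take an open set $W\supseteq K$ with $\mu(W)<2\mu(K)$. For all $g$ close to the identity we have $Kg\subseteq W$, and hence $\mu(K\cap Kg)>0$.
\end{proof}

For subgroups that need not be normal, Theorem~\ref{t:main} gives the following.

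\begin{corollary}\label{c:cosets}
Let $H$ be a non-open subgroup of a Baire semitopological group $X$. Then for some $g\in X$ there is a union of left cosets of $H\cap gHg^{-1}$ that does not have the Baire property.
\end{corollary}

\begin{proof}
Let $\A$ and $\I$ be as in Proposition~\ref{p:BP}, and apply Theorem~\ref{t:main} to the family $\J$ of left cosets of $H$. In alternative (2), for every $g\in\Delta_\I(P)$ there is $x$ with $xH=xgH$. Then $\Delta_\I(P)\subseteq H$, and $H$ is open by Lemma~\ref{l:Pettis}. So alternative (1) holds. It remains to note that the nonempty members of $\J_g$ are left cosets of $H\cap gHg^{-1}$.
\end{proof}

We do not know whether the conjugate is needed.

\begin{problem}
Let $H$ be a subgroup of a \v Cech-complete topological group such that all unions of left cosets of $H$ have the Baire property. Is $H$ open?
\end{problem}

\section{Unions of translates of a single null set}\label{s:Liouville}

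The set $\IL$ of Liouville numbers is a nonempty null $G_\delta$-set with $\IL+\IQ=\IL$. So Theorem~\ref{t:Liouville} follows from the theorem below. Its proof follows the pattern of Friedman's theorem on rectangles contained in $F_\sigma$-sets in the Cohen model; see \cite{RS} and the references there. That model was also used by Fremlin \cite{Fr} to obtain a point-countable cover by null sets all of whose subunions are measurable.

In this section $V$ denotes the ground model. A closed subset of $\IR$ is coded by a set of rational open intervals whose union is its complement.

\begin{theorem}\label{t:Cohen}
Let $\lambda>\mathfrak c^V$ be a cardinal and $G$ be $V$-generic for the Cohen forcing $\mathrm{Fn}(\lambda,2)$. In $V[G]$, for every $G_\delta$-set $A\subseteq\IR$ with $A+\IQ=A$ and every set $T\subseteq\IR$, the set $T+A$ is either null or conull.
\end{theorem}

\begin{proof}
Work in $V[G]$ and assume that $T+A$ is not null. Write $\IR\setminus A$ as a union of closed sets $F_n$, $n\in\w$. For a closed set $K\subseteq\IR$ put
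$$Z(K)\defeq\{t\in\IR:\exists n\in\w\;\;K-t\subseteq F_n\}.$$
The set $Z(K)+A$ is disjoint from $K$. Being invariant under rational translations, it is also disjoint from $K+\IQ$. If $K$ has positive measure, then $K+\IQ$ is conull, and so $Z(K)+A$ is null. It follows that
$$T\not\subseteq\bigcup_{K\in\K}Z(K)$$
for every countable family $\K$ of closed sets of positive measure.

\begin{claim}\label{cl:reflect}
There is a set $I\subseteq\lambda$ in $V$ with $|I|\le\mathfrak c^V$ such that the model $W=V[G{\restriction}I]$ has the following two properties.
\begin{enumerate}
\item[(a)] The sequence $(F_n)_{n\in\w}$ is coded in $W$.
\item[(b)] For every countable family $\K$ of closed sets of positive measure that is coded by a real of $W$, there is $t\in T\cap W$ with $t\notin\bigcup_{K\in\K}Z(K)$.
\end{enumerate}
\end{claim}

\begin{proof}
In $V$ fix names for $T$ and for $(F_n)_{n\in\w}$. To every nice name $\sigma$ for a real assign a nice name $\tau(\sigma)$ for a real, so that the following is forced: if $\sigma$ codes a countable family $\K$ of closed sets and $T\setminus\bigcup_{K\in\K}Z(K)$ is nonempty, then $\tau(\sigma)$ belongs to this set.

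Every nice name for a real has countable support. A set of at most $\mathfrak c^V$ coordinates supports at most $\mathfrak c^V$ such names. Start with the support of a name for a code of $(F_n)_{n\in\w}$ and close off in $\w_1$ steps. We obtain a set $I$ of size at most $\mathfrak c^V$ that supports $\tau(\sigma)$ whenever it supports $\sigma$. This set is as required.
\end{proof}

\begin{claim}\label{cl:closed-null}
Every $x\in\IR\setminus(T+A)$ belongs to a closed null set coded in $W$.
\end{claim}

\begin{proof}
There is a countable set $J\subseteq\lambda\setminus I$ in $V$ such that $x\in W[c]$, where $c=G{\restriction}J$. The filter $c$ is $W$-generic for the countable poset $\mathbb C=\mathrm{Fn}(J,2)$. Let $\dot x\in W$ be a $\mathbb C$-name for a real whose value is $x$.

For $q\in\mathbb C$ let $K_q$ be the complement of the union of all rational open intervals $O$ such that $q\Vdash\dot x\notin O$ over $W$. The family $(K_q)_{q\in\mathbb C}$ of closed sets is coded in $W$, and $x\in K_q$ for every $q\in c$. The measure of a closed set is computed absolutely from its code. Hence the family
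$$\K\defeq\{K_q:q\in\mathbb C\text{ and $K_q$ has positive measure}\}$$
is coded by a real of $W$. Let $t\in T\cap W$ be given by Claim~\ref{cl:reflect}(b) for this family.

Since $x\notin t+A$, we have $x-t\in F_n$ for some $n\in\w$. Choose $q\in c$ that forces $\dot x-t\in F_n$ over $W$. We check that $K_q-t\subseteq F_n$. If $y-t\notin F_n$, then $y$ lies in a rational open interval $O$ with $(O-t)\cap F_n=\emptyset$. This equality is absolute, so $q\Vdash\dot x\notin O$, and thus $y\notin K_q$.

We have shown that $t\in Z(K_q)$. By the choice of $t$, the set $K_q$ does not belong to $\K$. So $K_q$ is a null set containing $x$.
\end{proof}

It remains to cover all closed null sets coded in $W$ by one null set. For every $n\in\w$ fix in $V$ an enumeration $(O_{n,k})_{k\in\w}$ of those finite unions of rational open intervals that have measure less than $2^{-n}$. Since $\lambda\setminus I$ is infinite, $V[G]$ contains a Cohen real $d\in\w^\w$ over $W$. The set
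$$N\defeq\bigcap_{m\in\w}\bigcup_{n\ge m}O_{n,d(n)}$$
is null. Let $K$ be a compact null set coded in $W$. For every $n$ there is $k$ with $K\subseteq O_{n,k}$, and this inclusion is absolute. By genericity, $K\subseteq O_{n,d(n)}$ for infinitely many $n$, so $K\subseteq N$. Intersecting with the intervals $[-m,m]$, we see that $N$ contains every closed null set coded in $W$. By Claim~\ref{cl:closed-null}, $\IR\setminus(T+A)\subseteq N$. Therefore $T+A$ is conull.
\end{proof}

Together with Kuznetsova's result under Martin's Axiom, this gives the following.

\begin{corollary}
The statement ``every nonempty null subset of $\IR$ has a non-measurable union of translates'' is independent of ZFC.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, {\em Topological Groups and Related Structures}, Atlantis Press, Paris, 2008.

\bibitem{Banach} S.~Banach, {\em Th\'eorie des op\'erations lin\'eaires}, Warszawa, 1932.

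\bibitem{Ban} T.~Banakh, {\em Automatic continuity of measurable homomorphisms on \v Cech-complete topological groups}, arXiv:2206.02481.

\bibitem{BRZ} T.~Banakh, R.~Ra\l owski, S.~\.Zeberski, {\em The Set-Cover game and non-measurable unions}, arXiv:2011.11342.

\bibitem{BCGRN} J.~Brzuchowski, J.~Cicho\'n, E.~Grzegorek, C.~Ryll-Nardzewski, {\em On the existence of nonmeasurable unions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. {\bf 27} (1979), 447--448.

\bibitem{Chr} J.P.R.~Christensen, {\em Borel structures in groups and semigroups}, Math. Scand. {\bf 28} (1971), 124--128.

\bibitem{Eng} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{EM} P.~Erd\H os, R.D.~Mauldin, {\em The nonexistence of certain invariant measures}, Proc. Amer. Math. Soc. {\bf 59} (1976), 321--322.

\bibitem{FK} R.~Frankiewicz, K.~Kunen, {\em Solution of Kuratowski's problem on function having the Baire property, I}, Fund. Math. {\bf 128} (1987), 171--180.

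\bibitem{Fr} D.H.~Fremlin, {\em Measure-additive coverings and measurable selectors}, Dissertationes Math. {\bf 260} (1987).

\bibitem{GJM} F.~Galvin, T.~Jech, M.~Magidor, {\em An ideal game}, J. Symbolic Logic {\bf 43} (1978), 284--292.

\bibitem{Ke} A.~Kechris, {\em Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{Kh} A.B.~Kharazishvili, {\em Certain types of invariant measures}, Dokl. Akad. Nauk SSSR {\bf 222} (1975), 538--540.

\bibitem{Kl} A.~Kleppner, {\em Measurable homomorphisms of locally compact groups}, Proc. Amer. Math. Soc. {\bf 106} (1989), 391--395; correction, ibid. {\bf 111} (1991).

\bibitem{Kuz} Yu.~Kuznetsova, {\em On continuity of measurable group representations and homomorphisms}, Studia Math. {\bf 210} (2012), 197--208.

\bibitem{Noll} D.~Noll, {\em Souslin measurable homomorphisms of topological groups}, Arch. Math. (Basel) {\bf 59} (1992), 294--301.

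\bibitem{Ox} J.C.~Oxtoby, {\em Measure and Category}, 2nd ed., Springer, New York, 1980.

\bibitem{Pettis} B.J.~Pettis, {\em On continuity and openness of homomorphisms in topological groups}, Ann. of Math. (2) {\bf 52} (1950), 293--308.

\bibitem{Ros} C.~Rosendal, {\em Automatic continuity of group homomorphisms}, Bull. Symbolic Logic {\bf 15} (2009), 184--214.

\bibitem{RS} A.~Ros\l anowski, S.~Shelah, {\em Small-large subgroups of the reals}, Math. Slovaca {\bf 68} (2018), 473--484.

\end{thebibliography}

\end{document}
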